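\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dx}{\;\mathrm{d}x}
\newcommand{\dt}{\;\mathrm{d}t}
\newcommand{\ds}{\;\mathrm{d}s}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Minimality of the Real Kink Crystal]{Inhomogeneous chiral condensates:\\ Minimality of the Real Kink Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground states of the sixth order Ginzburg--Landau energy that describes the chiral condensate near a Lifshitz point. In the whole inhomogeneous phase the energy per unit volume is minimized by the one-dimensional real kink crystal, and there is no other periodic minimizer. For all remaining parameters the periodic minimizers are constant. This holds in every space dimension and for any number of components of the order parameter. Stability and minimality under local perturbations are obtained as well.
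\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the energy density
\begin{equation}\label{eq:F}
F(u) := |\Delta u|^2 + (6|u|^2 - A)|\nabla u|^2 + \big|\nabla |u|^2\big|^2 + 2|u|^6 - A|u|^4 + B|u|^2,
\end{equation}
where $u : \R^N \to \R^n$ and $A,B$ are real parameters. It is the Ginzburg--Landau expansion of the mean-field free energy of the Nambu--Jona-Lasinio model of quark matter near a Lifshitz point, cf.\ \cite{Nickel}, \cite{Abuki}, \cite{Review}. There $N=3$, and the chiral order parameter $u$ has $n=1$, $2$ or $4$ components. We ask which fields have the least energy per unit volume.

If $A>0$ then gradients lower the energy where $u$ is small, and modulated fields may do better than constants. For $N=1$ the relevant ones are the Jacobi functions $a\operatorname{sn}(bx)$, called \emph{real kink crystals}. They are known from one-dimensional superconductors \cite{Buzdin} and from the Gross--Neveu model \cite{Thies}. Their complex relatives are studied in \cite{Basar}.

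In \cite{Nickel} Nickel derived a phase diagram for $N=3$ from fields that depend on one variable. Whether a two- or three-dimensional crystal can have less energy has been examined repeatedly since then. Abuki, Ishibashi and Suzuki \cite{Abuki} tested several multidimensional trial states in the Ginzburg--Landau energy. Square and hexagonal patterns in the underlying model were compared numerically in \cite{CB}, and a refined gradient expansion was used in \cite{CMAB}. Near the Lifshitz point all these comparisons favor the real kink crystal, see also the survey \cite{Review}. Trial states only bound the ground state energy from above, however. To our knowledge no matching lower bound was available for any $N \geq 2$.

We prove this lower bound, for all parameters and without any assumption on the shape of the field, and we determine the cases of equality.

The question is a crystallization problem in the sense of \cite{BlancLewin}. For scalar second order energies on the line, existence of periodic minimizers is a theorem of Leizarowitz and Mizel \cite{LM}. In higher dimensions exact stripes are known for certain energies with competing local and nonlocal terms in limiting parameter regimes, cf.\ \cite{GS}, \cite{DR}. For \eqref{eq:F} one cannot simply restrict $u$ to parallel lines, since the transversal part of $-A|\nabla u|^2$ has the wrong sign. Moreover the term $|\Delta u|^2$ excludes the usual rearrangements and the maximum principle.

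Our proof is a \emph{calibration}: we bound $F(u)$ pointwise from below by the energy of the crystal plus a divergence. For second order energies this strategy is familiar from the work of Jin and Kohn \cite{JinKohn}. Our vector field has two parts. The first one accounts for the variation of $u$ across its level sets. The second one is the field from Bochner's formula, with a weight depending on $|\nabla u|$, and it accounts for the curvature of the level sets. Both parts are built from one quotient of elliptic integrals. This quotient turns out to lie between $\frac32$ and $\frac85$ in the whole inhomogeneous phase, so that a single elementary estimate covers all parameters.

\section{Main Results}

Throughout, $N,n \geq 1$ are arbitrary, $|\cdot|$ is the Euclidean norm of a vector or tensor, and $\B_R(x) \subset \R^N$ is an open ball, with $\B_R := \B_R(0)$.

\begin{definition}[Energy per unit volume]
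We set $X_{loc} := W^{2,2}_{loc}(\R^N,\R^n) \cap L^6_{loc}(\R^N,\R^n)$ and denote by $X$ the set of all $u \in X_{loc}$ with
\[
\|u\|_X := \sup_{x \in \R^N} \big( \|u\|_{W^{2,2}(\B_1(x))} + \|u\|_{L^6(\B_1(x))} \big) < \infty .
\]
For $u \in X$ we define
\[
\E(u) := \langle F(u) \rangle, \qquad \text{where} \quad \langle g \rangle := \liminf_{R \to \infty} \frac{1}{|\B_R|} \int_{\B_R} g \dx .
\]
We call $u$ \emph{periodic} if it is invariant under some lattice of full rank.
\end{definition}

For periodic $u$ the number $\E(u)$ is the average of $F(u)$ over a cell. The class $X$ also contains quasiperiodic and disordered fields.

\begin{definition}[Real kink crystals]
For $0 \leq a \leq b$ with $b>0$ let
\[
Q(t) := (a^2-t^2)(b^2-t^2)
\]
and let $U$ be the solution of $U'' = \frac12 Q'(U)$ with $U(0)=0$, $U'(0) = ab$. We define
\[
\mathcal{C}_{a,b} := \{ x \mapsto \omega\, U(x\cdot \nu + t) \; : \; \omega \in \mathbb{S}^{n-1},\ \nu \in \mathbb{S}^{N-1},\ t \in \R \}.
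\]
For $0<a<b$ its elements are the \emph{real kink crystals}.
\end{definition}

\begin{remark}
One has $U'^2 = Q(U)$ and $|U| \leq a$. Explicitly $U(t) = a \operatorname{sn}(bt)$ with modulus $\frac ab$, which is periodic for $a<b$. The limiting cases are $U=0$ for $a=0$ and the single kink $U(t) = a\tanh(at)$ for $a=b$.
\end{remark}

To each pair $(a,b)$ we associate the number
\begin{equation}\label{eq:theta}
\theta := \frac{\int_0^a t^2 \sqrt{Q(t)} \dt}{\int_0^a \sqrt{Q(t)} \dt} \qquad (\theta := 0 \text{ if } a = 0)
\end{equation}
as well as
\begin{equation}\label{eq:AB}
A = 2(a^2+b^2) - 2\theta, \qquad B = a^4+b^4 - 2\theta(a^2+b^2), \qquad e_0 := -2\theta a^2b^2 .
\end{equation}

Our main theorem gives the complete phase diagram.

\begin{theorem}[Ground states]\label{thm:main}
Let $A,B \in \R$.
\begin{enumerate}
\item Suppose that $A>0$ and $\frac{5}{54}A^2 < B < \frac14 A^2$. Then exactly one pair $0<a<b$ satisfies \eqref{eq:AB}, and
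\[
\min_{u \in X} \E(u) = e_0 .
\]
The periodic minimizers are precisely the elements of $\mathcal{C}_{a,b}$.
\item In all other cases
\[
\min_{u \in X} \E(u) = \min_{\rho \geq 0}\, (2\rho^3 - A\rho^2 + B\rho),
\]
and every periodic minimizer is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
In the physics literature the energy density is commonly written as
\[
\frac{\alpha_2}{2}|u|^2 + \frac{\alpha_4}{4}\big(|u|^4 + |\nabla u|^2\big) + \frac{\alpha_6}{6}\Big(|u|^6 + 3|u|^2|\nabla u|^2 + \tfrac12 \big|\nabla|u|^2\big|^2 + \tfrac12|\Delta u|^2\Big)
\]
with $\alpha_6>0$. This equals $\frac{\alpha_6}{12}F(u)$ for $A = -3\alpha_4/\alpha_6$ and $B = 6\alpha_2/\alpha_6$. Case (1) then reads $\alpha_4<0$ and $\frac{5}{36}\alpha_4^2 < \alpha_2\alpha_6 < \frac38\alpha_4^2$, which is the region predicted in \cite{Nickel}, \cite{Abuki}.
\end{remark}

Without periodicity there is no uniqueness, because $\E$ does not see changes on a bounded set. It is still true that fields of low energy look like a crystal at most places.

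\begin{theorem}[Stability]\label{thm:stab}
Let $A,B,a,b$ be as in Theorem \ref{thm:main} (1). For all $\ell,\epsilon,M>0$ there exists $C>0$ with the following property. If $u\in X$ satisfies $\|u\|_X \leq M$ and
\[
Z := \Big\{ x \in \R^N : \inf_{w \in \mathcal{C}_{a,b}} \|u-w\|_{W^{1,2}(\B_\ell(x))} \geq \epsilon \Big\},
\]
then $\langle \mathbf{1}_Z \rangle \leq C(\E(u) - e_0)$.
\end{theorem}

Changes on a bounded set are covered by the next result. It includes the plane kink at the phase boundary $B = \frac{5}{54}A^2$.

\begin{theorem}[Minimality under local perturbations]\label{thm:local}
Let $0<a\leq b$, let $A,B$ be given by \eqref{eq:AB} and let $w \in \mathcal{C}_{a,b}$. Then for each $\phi \in X_{loc}\setminus\{0\}$ with compact support
\[
\int_{\R^N} \big( F(w+\phi) - F(w) \big) \dx > 0 .
\]
\end{theorem}

\section{Preliminaries}

In this section and the next we fix $0 \leq a \leq b$ with $b>0$ and define $\theta,A,B,e_0$ by \eqref{eq:theta}, \eqref{eq:AB}. We put
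\[
h := \frac{b^2+a^2}{2}, \qquad \mu := \frac{b^2-a^2}{2} .
\]
Given a field $u$ we abbreviate
\begin{gather*}
\rho := |u|^2, \qquad p := |\nabla u|, \qquad v := \tfrac12 \nabla \rho, \\
z := h - \rho, \qquad y := \sqrt{p^2+\mu^2}, \qquad d := y-z, \qquad V := \Delta u + 2zu .
\end{gather*}
Note that $|v|^2 \leq \rho p^2$ and $Q(|u|) = z^2-\mu^2$, and that $z \geq \mu$ if and only if $|u| \leq a$. The elements of $\mathcal{C}_{a,b}$ satisfy $V=0$, $d=0$ and $|v|^2 = \rho p^2$.

\subsection{Basic properties of the energy}

\begin{lemma}[A decomposition of $F$]\label{lem:decomp}
For each smooth $u$ one has
\[
F(u) - e_0 = |V|^2 + 2(\theta-\rho)(p^2+z^2-\mu^2) + 4(\rho p^2 - |v|^2) - \Div(4zv) .
\]
\end{lemma}
\begin{proof}
Since $\nabla z = -2v$ and $\Div v = p^2 + u \cdot \Delta u$, we have
\[
|V|^2 - \Div(4zv) = |\Delta u|^2 + 4z^2\rho - 4zp^2 + 8|v|^2 .
\]
The right hand side of the claim is therefore
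\[
|\Delta u|^2 + (6\rho - 4h + 2\theta)p^2 + 4|v|^2 + 2z^2(\rho+\theta) + 2\mu^2(\rho-\theta).
\]
The last two terms add up to
\[
2\rho^3 - (4h-2\theta)\rho^2 + (2h^2+2\mu^2-4h\theta)\rho + 2\theta(h^2-\mu^2) = 2\rho^3 - A\rho^2 + B\rho - e_0. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:cont}
By the Gagliardo--Nirenberg inequality \cite{Nirenberg}, $W^{2,2} \cap L^6$ embeds into $W^{1,3}$ on every ball. Hence a continuous function of $(u,\nabla u,\nabla^2u)$ that is bounded in modulus by
\begin{equation}\label{eq:growth}
C(1+|u|^6+|\nabla u|^3+|\nabla^2u|^2)
\end{equation}
defines a continuous map from $X_{loc}$ to $L^1_{loc}$. For $u\in X$ its $L^1$-norms on unit balls are uniformly bounded. By Young's inequality this applies to $F$.
\end{remark}

\subsection{The defect}

We measure the distance of a field from $\mathcal{C}_{a,b}$ by the \emph{defect}
\[
\D(u) := |V|^2 + \rho d^2 + (\rho p^2 - |v|^2) + (a^2-\rho)_+\big(p - \sqrt{Q(|u|)}\,\big)^2 ,
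\]
where the last term is zero for $\rho \geq a^2$. All four terms are nonnegative and obey \eqref{eq:growth}. The end of the next proof is the standard argument for equality in Modica's gradient bound, cf.\ \cite{Modica}, \cite{CGS}.

\begin{lemma}[Fields without defect]\label{lem:rigid}
Let $\Omega \subset \R^N$ be open and connected, and let $u \in W^{2,2}_{loc}(\Omega) \cap L^6_{loc}(\Omega)$ satisfy $\D(u) = 0$ almost everywhere. Then either $u$ is the restriction of an element of $\mathcal{C}_{a,b}$, or $a=b$ and $u$ is a constant of modulus $a$.
\end{lemma}
\begin{proof}
Almost everywhere on $\{u \neq 0\}$ we have $z = y \geq \mu$. Hence $|u| \leq a$, which settles the case $a=0$. Let $a>0$. Then $u \not\equiv 0$, because $\D(0) = a^4b^2>0$. As a bounded solution of $\Delta u = -2(h-|u|^2)u$ the field $u$ is smooth, and thus real analytic by \cite{Morrey}.

On a ball where $u \neq 0$ one has
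\[
0 = \rho p^2 - |v|^2 = \rho^2 \Big|\nabla \frac{u}{|u|}\Big|^2, \qquad p^2 = z^2-\mu^2 .
\]
By analyticity $u = \omega \varphi$ on $\Omega$, where $\omega$ is a constant unit vector and the scalar function $\varphi$ satisfies
\[
|\nabla\varphi|^2 = Q(\varphi), \qquad \Delta\varphi = \tfrac12 Q'(\varphi).
\]
If $\varphi$ is constant then it is a double zero of $Q$, so that $|\varphi| = a = b$. Otherwise we choose a small ball on which $\nabla \varphi \neq 0$. There $|\varphi|<a$, so we can write $\varphi = U(\tau)$ with a smooth function $\tau$ and $U'(\tau)>0$. The two equations become $|\nabla\tau| = 1$ and $\Delta\tau = 0$. Consequently $|\nabla^2\tau|^2 = \frac12\Delta|\nabla\tau|^2 = 0$ and $\tau$ is affine. Analyticity extends the formula $\varphi = U(x \cdot \nu + t)$ to $\Omega$.
\end{proof}

\section{The Calibration}\label{sec:cal}

\subsection{Construction}

For $s \geq \mu$ we define
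\[
P(s) := \sqrt{s^2-\mu^2}, \qquad m(s) := s - \int_0^1 \sqrt{t^2s^2+(1-t^2)\mu^2} \dt, \qquad j(s) := \frac{m(s)}{s}.
\]
If $\mu=0$ then $m(s) = \frac s2$, and we set $j(0) := \frac12$. A substitution gives
\begin{equation}\label{eq:mint}
P(s)\big(s-m(s)\big) = \int_0^{P(s)} \sqrt{t^2+\mu^2} \dt .
\end{equation}

\begin{lemma}[Properties of $m$, proof in Appendix \ref{app}]\label{lem:m}
One has $m(\mu)=0$, and for $s>\mu$
\[
(Pm)' = P, \qquad \tfrac12 \leq m' \leq \tfrac23, \qquad -\tfrac12 \leq s\,m'' \leq 0, \qquad s - m(s) \geq \mu .
\]
The function $j$ is nondecreasing with values in $[0,\frac12]$.
\end{lemma}

We now introduce the quotient of elliptic integrals mentioned in the introduction. Let $a>0$ and
\[
S(r) := 4\int_0^r (\theta-t^2)\sqrt{Q(t)} \dt, \qquad r \in [0,a].
\]
By the choice of $\theta$ one has $S(0) = S(a) = 0$. We define $\kappa$ on $(\mu,h)$ by
\begin{equation}\label{eq:kappa}
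\kappa(s) := \frac{S(r)}{r\,P(s)\,m(s)}, \qquad \text{where } s = h-r^2, \ r \in (0,a).
\end{equation}
If $a=0$ we let $\kappa$ be the constant $\frac32$.

\begin{lemma}[Properties of $\kappa$, proof in Appendix \ref{app}]\label{lem:kappa}
The function $\kappa$ extends to a nondecreasing Lipschitz function on $\R$ that is constant on $(-\infty,\mu]$ and on $[h,\infty)$. If $\mu=0$ then $\kappa \equiv \frac85$. With the convention $\kappa' := 0$ outside $(\mu,h)$ one has
\begin{equation}\label{eq:kbounds}
\tfrac32 \leq \kappa(s) \leq \tfrac85, \qquad 0 \leq s\,\kappa'(s) \leq \tfrac18\kappa(s) \qquad \forall s \in \R .
\end{equation}
Moreover, for $s \in [\mu,h]$ and $\varrho := h-s$,
\begin{equation}\label{eq:kode}
\big(\kappa(s) - 2\varrho\,\kappa'(s)\big)\, m(s) = 4\theta - 2\big(2-\kappa(s)\big)\varrho .
\end{equation}
In particular $2\theta = (2-\kappa(\mu))a^2$.
\end{lemma}

\begin{definition}[The calibrating field]
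For $s\geq\mu$ and $q \geq 0$ let
\[
c(s) := \tfrac14\kappa(s)j(s), \qquad f(q) := 2\int_0^1 t\, c\big(\sqrt{t^2q^2+\mu^2}\,\big) \dt .
\]
For a field $u$ we set $\gamma := \kappa(z)\big(m(y)-d\big)$ and
\[
\Phi(u) := (\gamma - 4z)\,v + f(p)\Big( (\nabla u)^T\Delta u - \tfrac12\nabla(p^2) \Big).
\]
\end{definition}

\begin{remark}\label{rem:cf}
The functions $c$ and $f$ are locally Lipschitz, and $c$ is nondecreasing. Since $(q^2f(q))' = 2q\,c(\sqrt{q^2+\mu^2})$, we have $pf'(p) = 2(c(y)-f(p))$ wherever $p>0$. Furthermore
\begin{equation}\label{eq:cf}
0 \leq f(p) \leq c(y), \qquad \tfrac38 j(y) \leq c(y) \leq \tfrac25 j(y) \leq \tfrac15 .
\end{equation}
The field $\Phi(u)$ is a continuous function of $(u,\nabla u,\nabla^2 u)$ that obeys \eqref{eq:growth}. It is locally Lipschitz if $u$ is smooth.
\end{remark}

The definition of $\kappa$ is made so that the following identity holds.

\begin{lemma}[Crystals are calibrated]\label{lem:equal}
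If $u \in \mathcal{C}_{a,b}$ then $F(u) - e_0 = \Div\Phi(u)$ almost everywhere. In particular $\E(u) = e_0$.
\end{lemma}
\begin{proof}
The case $a=0$ is trivial. For $a>0$ we have $(\nabla u)^T\Delta u = \frac12\nabla(p^2)$, so by Lemma \ref{lem:decomp} the claim is $\Div(\gamma v) = 4(\theta-\rho)p^2$. At points where $U>0$ and $U' \neq 0$ we get from \eqref{eq:kappa} and $d=0$ that
\[
\gamma v = \kappa(z)m(z)UU'\nu = \operatorname{sgn}(U')\,S(U)\,\nu .
\]
The divergence of this field is $|U'|S'(U) = 4(\theta-U^2)U'^2$. Points with $U<0$ are treated by passing to $-u$, and the remaining points form a null set. The last assertion follows from the divergence theorem, as $\Phi(u)$ is bounded.
\end{proof}

\subsection{The pointwise inequality}

\begin{prop}[Calibration inequality]\label{prop:cal}
For each $u \in X_{loc}$ one has
\begin{equation}\label{eq:cal}
F(u) - e_0 - \Div\Phi(u) \geq \frac{1}{200}\,\D(u)
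\end{equation}
in the sense of distributions.
\end{prop}
\begin{proof}
By mollification and Remark \ref{rem:cont} we may assume that $u$ is smooth. It then suffices to prove \eqref{eq:cal} almost everywhere. We denote its left hand side by $I$. In this proof $\kappa,\kappa'$ are evaluated at $z$, the functions $m,j,c$ at $y$, and $f$ at $p$, unless another argument is displayed.

\emph{Step 1: The divergence.} Where $p>0$ we define vectors in $\R^n$ by
\[
\eta := \frac1p \sum_{i=1}^N (\partial_ip)\,\partial_iu, \qquad T := \Delta u - \eta .
\]
For $n=1$, $\eta$ is the second derivative of $u$ normal to its level set, and $T$ is the tangential part of the Laplacian. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:kato}
|\eta| \leq |\nabla p| \leq |\nabla^2u| .
\end{equation}
We regard $\gamma = \kappa(z)\big(z - (y-m(y))\big)$ as a function of $z$ and $p$. By \eqref{eq:mint} the derivative of $y-m(y)$ with respect to $p$ is $\frac mp$. Hence
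\[
\gamma_p = -\frac{\kappa m}{p}, \qquad \gamma_z = \kappa + \kappa'\,(m-d).
\]
Using $\nabla z = -2v$, $v \cdot \nabla p = p\,u\cdot\eta$ and Remark \ref{rem:cf}, we compute
\begin{align*}
\Div(\gamma v) &= \gamma(p^2+u\cdot\Delta u) - 2\gamma_z|v|^2 - \kappa m\, u\cdot\eta, \\
\Div\Big(f\big((\nabla u)^T\Delta u - \tfrac12\nabla (p^2)\big)\Big) &= f\big(|\Delta u|^2-|\nabla^2u|^2\big) + 2(c-f)\big(\eta\cdot\Delta u - |\nabla p|^2\big).
\end{align*}
A Lipschitz function has vanishing gradient almost everywhere on each of its level sets. Therefore these formulas also hold almost everywhere on $\{z=\mu\}$ and $\{z=h\}$, and on $\{p=0\}$ if we set $\eta:=0$ and $T:=\Delta u$ there.

By \eqref{eq:kato} and $0\leq f\leq c$ the second divergence is at most
\[
f\big(|\Delta u|^2-|\eta|^2\big) + 2(c-f)\,\eta\cdot T = 2c\,T\cdot\Delta u - (2c-f)|T|^2 \leq 2c\,T\cdot\Delta u - c|T|^2 .
\]
In the first one we write
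\[
\gamma\, u\cdot\Delta u - \kappa m\,u\cdot\eta = -\kappa d\,u\cdot\Delta u + \kappa m\,u\cdot T .
\]
We insert both into Lemma \ref{lem:decomp} and replace $\Delta u$ by $V-2zu$. This yields
\begin{equation}\label{eq:split}
I \geq I_1 + I_2 + (4-2\gamma_z)(\rho p^2-|v|^2),
\end{equation}
where
\begin{align*}
I_1 &:= |V|^2 + \kappa d\,u\cdot V - 2c\,T\cdot V + c|T|^2 + (4cz-\kappa m)\,u\cdot T, \\
I_2 &:= 2(\theta-\rho)(p^2+z^2-\mu^2) + (2\rho\gamma_z-\gamma)p^2 - 2\kappa\rho zd .
\end{align*}
Since $m-d \leq z$ and $\kappa' \geq 0$, \eqref{eq:kbounds} shows $\gamma_z \leq \frac98\kappa \leq \frac95$. Thus
\begin{equation}\label{eq:angular}
4-2\gamma_z \geq \tfrac25 .
\end{equation}

\emph{Step 2: The term $I_1$.} We claim that
\begin{equation}\label{eq:khat}
\kappa(z)y - \kappa(y)z = \hat\kappa\, d \quad \text{for some } \hat\kappa \text{ with } 0 \leq \hat\kappa \leq \max\{\kappa(y),\kappa(z)\}.
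\end{equation}
This is clear if $d=0$, and also if $\mu=0$, when $\kappa$ is constant. So let $d \neq 0$ and $y \geq \mu>0$. If $z \leq 0$ then $\hat\kappa$ is a convex combination of $\kappa(z)$ and $\kappa(y)$. If $z>0$ then
\[
\hat\kappa = \kappa(z) - z\,\frac{\kappa(y)-\kappa(z)}{y-z} \leq \kappa(z),
\]
and $\hat\kappa \geq 0$ because $\kappa(s)/s$ is nonincreasing on $(0,\infty)$ by \eqref{eq:kbounds}. This proves \eqref{eq:khat}.

By the definition of $c$ we now have $4cz-\kappa m = -j\hat\kappa d$. We complete the square with $Y := V + \frac12\kappa d\,u - cT$ and find
\[
I_1 = |Y|^2 + c(1-c)|T|^2 - j\big(\hat\kappa - \tfrac14\kappa(y)\kappa(z)\big)\,d\,u\cdot T - \tfrac14\kappa^2\rho d^2 .
\]
From \eqref{eq:cf} we get $c(1-c) \geq \frac{3}{10}j$. From \eqref{eq:khat} and \eqref{eq:kbounds} we get
\[
-\tfrac{16}{25} \leq \hat\kappa - \tfrac14\kappa(y)\kappa(z) \leq \tfrac85\big(1-\tfrac38\big) = 1 .
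\]
Since $|d\,u\cdot T| \leq \frac{7}{24}|T|^2 + \frac67\rho d^2$ and $j \leq \frac12$, it follows that
\begin{equation}\label{eq:I1}
I_1 \geq |Y|^2 + \tfrac{1}{120}j|T|^2 - \big(\tfrac37 + \tfrac14\kappa^2\big)\rho d^2 .
\end{equation}

\emph{Step 3: The term $I_2$.} Let
\[
E := 2\theta - (2-\kappa)\rho, \qquad K := \kappa - 2\rho\kappa' .
\]
Then $2(\theta-\rho) = E-\kappa\rho$ and $2\rho\gamma_z-\gamma = 2\kappa\rho - K(m-d)$. Because of
\[
p^2 - (z^2-\mu^2) - 2zd = y^2-z^2-2zd = d^2
\]
we obtain
\begin{equation}\label{eq:I2}
I_2 = \kappa\rho d^2 + \Psi, \qquad \Psi := E\,(p^2+z^2-\mu^2) - Kp^2(m-d).
\end{equation}

Suppose first that $\rho<a^2$, i.e.\ $\mu<z\leq h$. By Lemma \ref{lem:kappa}
\[
K\,m(z) = 2E, \qquad E = (2-\kappa(\mu))a^2 - (2-\kappa)\rho \geq \tfrac25(a^2-\rho),
\]
and in particular $K>0$. Let $p_0 := P(z) = \sqrt{Q(|u|)}$. By \eqref{eq:mint}
\[
p\,(m-d) = \int_0^p\big(z-\sqrt{t^2+\mu^2}\,\big)\dt \leq \int_0^{p_0}\big(z-\sqrt{t^2+\mu^2}\,\big)\dt = p_0\,m(z),
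\]
since the integrand is positive for $t<p_0$ and negative for $t>p_0$. Hence
\[
\Psi \geq E(p^2+p_0^2) - 2Epp_0 \geq \tfrac25(a^2-\rho)(p-p_0)^2 .
\]

Suppose next that $\sigma := \rho-a^2 = \mu-z \geq 0$. Then $K = \kappa = \kappa(\mu)$ and $E = -(2-\kappa)\sigma$. Moreover $z^2-\mu^2 \leq \sigma^2$, and $d-m \geq \sigma$ by Lemma \ref{lem:m}. As $\sigma\leq\rho$ and $\sigma \leq d$, we conclude
\[
\Psi \geq -(2-\kappa)\sigma(p^2+\sigma^2) + \kappa\sigma p^2 \geq -\tfrac12\sigma^3 \geq -\tfrac12\rho d^2 .
\]
In both cases therefore
\begin{equation}\label{eq:Psi}
\Psi \geq -\tfrac12\rho d^2 + \tfrac25(a^2-\rho)_+\big(p-\sqrt{Q(|u|)}\,\big)^2 .
\end{equation}

\emph{Step 4: Conclusion.} We add \eqref{eq:I1}, \eqref{eq:I2} and use \eqref{eq:Psi}. The total coefficient of $\rho d^2$ is
\[
\kappa - \tfrac14\kappa^2 - \tfrac37 - \tfrac12 \geq \tfrac{15}{16} - \tfrac{13}{14} = \tfrac{1}{112}.
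\]
With $\Sigma := |Y|^2 + \frac{1}{120}j|T|^2 + \frac{1}{112}\rho d^2$ we infer from \eqref{eq:split} and \eqref{eq:angular} that
\[
I \geq \Sigma + \tfrac25(\rho p^2-|v|^2) + \tfrac25(a^2-\rho)_+\big(p-\sqrt{Q(|u|)}\,\big)^2 .
\]
Finally $V = Y - \frac12\kappa d\,u + cT$, with $\frac14\kappa^2 \leq \frac{16}{25}$ and $c^2 \leq \frac{2}{25}j$. The Cauchy--Schwarz inequality gives
\[
|V|^2 \leq \big(1 + 112\cdot\tfrac{16}{25} + 120\cdot\tfrac{2}{25}\big)\Sigma \leq 83\,\Sigma .
\]
Thus $|V|^2+\rho d^2 \leq 195\,\Sigma$, and \eqref{eq:cal} follows.
\end{proof}

\section{Ground States}

\subsection{The lower bound}

\begin{lemma}[Energy controls the defect]\label{lem:lower}
Let $0\leq a\leq b$ with $b>0$, and let $A,B,e_0$ be given by \eqref{eq:AB}. Then
\[
\E(u) \geq e_0 + \tfrac{1}{200}\langle\D(u)\rangle \qquad \forall u \in X.
\]
If $u$ is periodic and $\E(u) = e_0$, then $\D(u) = 0$ almost everywhere.
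\end{lemma}
\begin{proof}
Let $R \geq 1$. We test \eqref{eq:cal} with $\chi \in C_0^\infty(\B_{R+1})$ such that $0\leq\chi\leq1$, $|\nabla\chi|\leq2$ and $\chi=1$ on $\B_R$. The shell $\B_{R+1}\setminus\B_R$ is covered by $O(R^{N-1})$ unit balls. By Remark \ref{rem:cont} there is a constant $C$, independent of $R$, such that
\[
\int_{\B_R}\big(F(u)-e_0\big)\dx \geq \frac{1}{200}\int_{\B_R}\D(u)\dx - CR^{N-1}.
\]
Dividing by $|\B_R|$ and letting $R \to \infty$ proves the first claim. The second holds because a nonnegative periodic function with mean zero vanishes almost everywhere.
\end{proof}

\subsection{The phase diagram}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The quantities $A$ and $B$ in \eqref{eq:AB} are continuous in $(a,b)$ and homogeneous of degree $2$ and $4$. Moreover $A>0$, since $\theta\leq a^2$. For $a=0$ and for $a=b$ they are
\begin{equation}\label{eq:ends}
(A,B,e_0) = (2b^2,\,b^4,\,0) \qquad\text{and}\qquad (A,B,e_0) = \big(\tfrac{18}{5}a^2,\,\tfrac65a^4,\,-\tfrac25a^6\big),
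\end{equation}
where we used that $\theta = \frac15a^2$ for $a=b$. So $B/A^2$ is a continuous function of $\frac ab \in [0,1]$ with end values $\frac14$ and $\frac{5}{54}$. By the intermediate value theorem and scaling, the given parameters come from some pair $0<a<b$.

Lemma \ref{lem:lower} and Lemma \ref{lem:equal} show that $\min_X\E = e_0$ and that all elements of $\mathcal{C}_{a,b}$ are minimizers. They are periodic. Conversely a periodic minimizer has vanishing defect by Lemma \ref{lem:lower}, so it lies in $\mathcal{C}_{a,b}$ by Lemma \ref{lem:rigid}. In particular the set $\mathcal{C}_{a,b}$ is determined by $(A,B)$. Its elements satisfy $\max|u| = a$ and $\max|\nabla u| = ab$, so the pair $(a,b)$ is unique.

(2) It suffices to show that some constant minimizes $\E$ and that periodic minimizers are constant. We write $F_{A,B}$ to display the parameters and distinguish three cases.

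Let $A\leq0$. Then $F(u) \geq |\Delta u|^2 + 2\rho^3-A\rho^2+B\rho$. Hence a constant is optimal, and a periodic minimizer is harmonic and thus constant.

Let $A>0$ and $B\geq\frac14A^2$. Then $F_{A,B} \geq F_{A,A^2/4}$. By \eqref{eq:ends} the parameters on the right belong to $a=0$, $b^2=\frac A2$. Lemma \ref{lem:lower} gives $\E\geq0=\E(0)$, and together with Lemma \ref{lem:rigid} it shows that a periodic minimizer vanishes.

Let $A>0$ and $B\leq\frac{5}{54}A^2$. We define $a>0$ by
\[
a^2 := \tfrac16\big(A+\sqrt{A^2-6B}\,\big) \geq \tfrac{5}{18}A,
\]
so that $B = 2Aa^2-6a^4$. Let $A' := \frac{18}{5}a^2 \geq A$ and $B' := \frac65a^4 = 2A'a^2-6a^4$. Then
\[
F_{A,B}(u) = F_{A',B'}(u) + (A'-A)\big(p^2+(\rho-a^2)^2\big) - (A'-A)a^4 .
\]
By \eqref{eq:ends} the parameters $(A',B')$ belong to the pair $(a,a)$. Lemma \ref{lem:lower} gives
\[
\E(u) \geq -\tfrac25a^6-(A'-A)a^4,
\]
and constants of modulus $a$ attain this bound. A periodic minimizer has vanishing defect with respect to $(a,a)$. Since a plane kink is not periodic, it is constant by Lemma \ref{lem:rigid}.
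\end{proof}

\subsection{Stability and local perturbations}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We first show that there is $\delta>0$, independent of $u$, such that
\begin{equation}\label{eq:delta}
\int_{\B_\ell(x)}\D(u) \geq \delta \qquad \forall x \in Z .
\end{equation}
Otherwise we find, after translations, fields $u_k$ with $\|u_k\|_X\leq M$ and $\int_{\B_\ell}\D(u_k)\to0$ whose distance from $\mathcal{C}_{a,b}$ in $W^{1,2}(\B_\ell)$ is at least $\epsilon$. A subsequence converges to some $u_\infty$ weakly in $W^{2,2}(\B_\ell)\cap L^6(\B_\ell)$, strongly in $W^{1,2}(\B_\ell)$, and almost everywhere together with the gradients. The fields $\Delta u_k + 2(h-|u_k|^2)u_k$ then converge weakly in $L^2(\B_\ell)$ to the corresponding expression for $u_\infty$. We use weak lower semicontinuity for the first term of $\D$ and Fatou's lemma for the others, and obtain $\D(u_\infty)=0$ on $\B_\ell$. Since $a<b$, Lemma \ref{lem:rigid} shows that $u_\infty$ is the restriction of a crystal. This contradiction proves \eqref{eq:delta}.

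By Fubini's theorem
\[
\delta\,|Z\cap\B_R| \leq |\B_\ell|\int_{\B_{R+\ell}}\D(u)\dx .
\]
Hence $\delta\langle\mathbf{1}_Z\rangle \leq |\B_\ell|\langle\D(u)\rangle$, and Lemma \ref{lem:lower} gives the claim with $C = 200|\B_\ell|/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\chi\in C_0^\infty(\R^N)$ be nonnegative and equal to $1$ near the support of $\phi$. Off this support one has $\Phi(w+\phi) = \Phi(w)$ and $\D(w+\phi) = 0$. We test \eqref{eq:cal} for $w+\phi$ and the identity of Lemma \ref{lem:equal} for $w$ with $\chi$ and subtract. The terms with $\nabla \chi$ cancel, and we get
\[
\int_{\R^N}\big(F(w+\phi)-F(w)\big)\dx \geq \frac{1}{200}\int_{\R^N}\D(w+\phi)\dx .
\]
If the right hand side were zero, then $w+\phi$ would be real analytic by Lemma \ref{lem:rigid}. So $\phi$ would be real analytic with compact support, which contradicts $\phi\neq0$.
\end{proof}

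\section{Open problems and perspectives}

We close with three questions that our results do not answer.

\begin{problem}[The full mean-field energy]
Theorem \ref{thm:main} concerns the Ginzburg--Landau energy. The mean-field free energy from which it is derived is a nonlocal functional, defined through the spectrum of a Dirac operator. Kink crystals are critical for it as well, cf.\ \cite{Review}. Is the crystal an exact minimizer close to the Lifshitz point? Theorem \ref{thm:stab} may serve as a first step.
\end{problem}

\begin{problem}[Explicit symmetry breaking]
A bare quark mass adds a term to $F$ that is linear in $u$. Our field $\Phi$ is invariant under $u\mapsto-u$, and the weight $f$ relies on the fact that $|\nabla u|$ determines $|u|$ along a crystal. We do not know for which parameters the ground states stay one-dimensional without this symmetry.
\end{problem}

\begin{problem}[Superconductors]
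For an isotropic three-dimensional superconductor in a Zeeman field the Ginzburg--Landau energy contains the same terms as \eqref{eq:F} with other coefficients, cf.\ \cite{Buzdin}. A one-dimensional ground state is expected there too, cf.\ \cite{CM}. The optimal profile is not known explicitly, so one would need a different way to obtain bounds like \eqref{eq:kbounds}.
\end{problem}

\appendix

\section{Technical Proofs in Section \ref{sec:cal}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:m}]
Let $\lambda_t := \sqrt{t^2s^2+(1-t^2)\mu^2}$, so that $m(s) = s-\int_0^1\lambda_t\dt$ and
\[
\max\{ts,\mu\} \leq \lambda_t \leq s .
\]
This gives $m(\mu)=0$, $s-m(s)\geq\mu$ and $0\leq j\leq\frac12$. The function $j$ is nondecreasing because $\lambda_t/s$ is nonincreasing in $s$. Next,
\[
m'(s) = 1-\int_0^1\frac{t^2s}{\lambda_t}\dt, \qquad -s\,m''(s) = \int_0^1\frac{t^2s}{\lambda_t}\cdot\frac{(1-t^2)\mu^2}{\lambda_t^2}\dt .
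\]
The bounds on $m'$ and $m''$ follow from $t^2 \leq t^2s/\lambda_t \leq t$ and $(1-t^2)\mu^2\leq\lambda_t^2$. Finally we differentiate \eqref{eq:mint} and find $P's+P-(Pm)' = P's$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
For $a=0$ one has $\mu=h$ and $\theta=0$, and all assertions are trivial. Let $a>0$. We use the variables $r\in(0,a)$, $\varrho=r^2$ and $s=h-\varrho$ side by side. Primes denote derivatives with respect to $s$. For a smooth function $\varphi$ of $s$ the identity $(Pm)'=P$ gives
\[
\frac{d}{dr}\big(r\varphi Pm\big) = P\,\Lambda\varphi, \qquad \Lambda\varphi := \varphi m-2\varrho(\varphi'm+\varphi).
\]
Since $\frac{dS}{dr} = 4(\theta-\varrho)P$, we obtain $\Lambda\kappa = 4(\theta-\varrho)$. This is \eqref{eq:kode} on $(\mu,h)$.

We compare $\kappa$ with multiples of a positive function $\varphi$ that is smooth on $[\mu,h]$. For $k>0$ let
\[
H(r) := S(r)-k\,r\varphi Pm = rPm\,(\kappa-k\varphi).
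\]
Then
\begin{equation}\label{eq:H}
H(0)=H(a)=0, \qquad \frac{dH}{dr} = Pg, \qquad g := 4(\theta-\varrho)-k\Lambda\varphi .
\end{equation}

\emph{Bounds.} Let $\varphi=1$, so that $g' = 4-2k-km'$. For $k=\frac85$ Lemma \ref{lem:m} gives $g'\leq0$, i.e.\ $g$ is nondecreasing in $r$. By \eqref{eq:H} the function $H$ first decreases and then increases, so $H\leq0$ and $\kappa\leq\frac85$. For $k=\frac32$ we have $g'\geq0$, and in the same way $\kappa\geq\frac32$.

If $\mu=0$ then $m'=\frac12$. For $k=\frac85$ the function $g$ is then constant, hence zero by \eqref{eq:H}. So $\kappa\equiv\frac85$, and all assertions follow. From now on let $\mu>0$.

\emph{Monotonicity.} For $\varphi=1$ and every $k>0$ the function $g$ is convex in $s$, since $m''\leq0$. Suppose that $\kappa$ is not nondecreasing in $s$. Then there are $r_1<r_2$ and $k>0$ with $H(r_1)<0<H(r_2)$. By \eqref{eq:H} and the mean value theorem, $g$ takes the signs $-,+,-$ at three points in this order. This contradicts convexity.

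\emph{The derivative.} Let $\varphi=s^\alpha$ with $\alpha=\frac18$, and $\psi := \varphi'm+\varphi$. Then
\[
(\Lambda\varphi)'' = 5\varphi''m+6\varphi'm'+4\varphi'+\varphi m''-2\varrho\,\psi'' .
\]
By Lemma \ref{lem:m} and $\varphi''<0<\varphi'$,
\[
\psi'' = \varphi''\big(1+2m'-(2-\alpha)j\big)+\varphi'm'' \leq 0 .
\]
Therefore
\[
s^{1-\alpha}(\Lambda\varphi)'' \geq -5\alpha(1-\alpha)j+6\alpha m'+4\alpha+s\,m'' \geq -\tfrac{35}{128}+\tfrac78-\tfrac12 > 0 .
\]
Hence $g$ is concave in $s$ for every $k>0$. If $\kappa/\varphi$ were not nonincreasing in $s$, we could find $r_1<r_2$ and $k>0$ with $H(r_1)>0>H(r_2)$. Then $g$ would take the signs $+,-,+$, which contradicts concavity. So $(\kappa/\varphi)'\leq0$, that is $s\kappa'\leq\frac18\kappa$.

In particular $0\leq\kappa'\leq\frac{1}{5\mu}$ on $(\mu,h)$. Thus $\kappa$ has a Lipschitz extension to $\R$ that is constant on both sides of this interval, and \eqref{eq:kbounds} holds. Since $\kappa'$ is bounded and $\varrho\,m(s)\to0$ at both endpoints, \eqref{eq:kode} extends to $s=\mu$ and $s=h$. At $s=\mu$ it reads $2\theta = (2-\kappa(\mu))a^2$.
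\end{proof}

\begin{thebibliography}{99}

\bibitem{Abuki} H.~Abuki, D.~Ishibashi and K.~Suzuki, \emph{Crystalline chiral condensates off the tricritical point in a generalized Ginzburg--Landau approach}, Phys. Rev. D \textbf{85} (2012), 074002.

\bibitem{Basar} G.~Ba\c{s}ar, G.~V.~Dunne and M.~Thies, \emph{Inhomogeneous condensates in the thermodynamics of the chiral NJL$_2$ model}, Phys. Rev. D \textbf{79} (2009), 105012.

\bibitem{BlancLewin} X.~Blanc and M.~Lewin, \emph{The crystallization conjecture: a review}, EMS Surv. Math. Sci. \textbf{2} (2015), 255--306.

\bibitem{Review} M.~Buballa and S.~Carignano, \emph{Inhomogeneous chiral condensates}, Prog. Part. Nucl. Phys. \textbf{81} (2015), 39--96.

\bibitem{Buzdin} A.~I.~Buzdin and H.~Kachkachi, \emph{Generalized Ginzburg--Landau theory for nonuniform FFLO superconductors}, Phys. Lett. A \textbf{225} (1997), 341--348.

\bibitem{CGS} L.~Caffarelli, N.~Garofalo and F.~Seg\`ala, \emph{A gradient bound for entire solutions of quasi-linear equations and its consequences}, Comm. Pure Appl. Math. \textbf{47} (1994), 1457--1473.

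\bibitem{CB} S.~Carignano and M.~Buballa, \emph{Two-dimensional chiral crystals in the Nambu--Jona-Lasinio model}, Phys. Rev. D \textbf{86} (2012), 074018.

\bibitem{CMAB} S.~Carignano, M.~Mannarelli, F.~Anzuini and O.~Benhar, \emph{Crystalline phases by an improved gradient expansion technique}, Phys. Rev. D \textbf{97} (2018), 036009.

\bibitem{CM} R.~Combescot and C.~Mora, \emph{Transition to Fulde--Ferrell--Larkin--Ovchinnikov phases near the tricritical point: an analytical study}, Eur. Phys. J. B \textbf{28} (2002), 397--406.

\bibitem{DR} S.~Daneri and E.~Runa, \emph{Exact periodic stripes for minimizers of a local/nonlocal interaction functional in general dimension}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 519--589.

\bibitem{GS} A.~Giuliani and R.~Seiringer, \emph{Periodic striped ground states in Ising models with competing interactions}, Comm. Math. Phys. \textbf{347} (2016), 983--1007.

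\bibitem{JinKohn} W.~Jin and R.~V.~Kohn, \emph{Singular perturbation and the energy of folds}, J. Nonlinear Sci. \textbf{10} (2000), 355--390.

\bibitem{LM} A.~Leizarowitz and V.~J.~Mizel, \emph{One dimensional infinite-horizon variational problems arising in continuum mechanics}, Arch. Ration. Mech. Anal. \textbf{106} (1989), 161--194.

\bibitem{Modica} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{Morrey} C.~B.~Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{Nickel} D.~Nickel, \emph{How many phases meet at the chiral critical point?}, Phys. Rev. Lett. \textbf{103} (2009), 072301.

\bibitem{Nirenberg} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

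\bibitem{Thies} M.~Thies, \emph{Analytical solution of the Gross--Neveu model at finite density}, Phys. Rev. D \textbf{69} (2004), 067703.

\end{thebibliography}
\end{document}
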